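# A short proof of rotational symmetry for extremal domains in $\mathbb S^2$ with a curve of maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar and Marín proved that an analytic solution of an overdetermined problem $\Delta u+f(u,|\nabla u|)=0$ on a domain of $\mathbb S^2$ is rotationally or antipodally symmetric if it has a closed curve of maximum points. We give a short proof in which one application of the divergence theorem replaces the analysis of contact points, including Serrin's corner lemma. The proof also removes the antipodal alternative: the solution is rotationally symmetric for every $f$.

## 1. The result

Let $H_1,\dots,H_k\subset\mathbb S^2$, $k\ge1$, be pairwise disjoint closed topological discs with smooth boundaries $\Gamma_i$. We call them the *holes*, and put $\Omega=\mathbb S^2\setminus\bigcup_iH_i$. Let $f$ be locally Lipschitz on $[0,\infty)^2$, and let $a_1,\dots,a_k\ge0$ be constants, possibly different and possibly zero. Consider the problem

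$$
\Delta u+f(u,|\nabla u|)=0\ \text{ and }\ u>0\ \text{ in }\Omega,
\qquad
u=0\ \text{ and }\ |\nabla u|=a_i\ \text{ on }\Gamma_i. \tag{1}
$$

**Theorem.** *Let $u\in C^2(\overline\Omega)$ solve (1) and be real analytic in $\Omega$. If $u$ attains its maximum at infinitely many points, then $\Omega$ and $u$ are invariant under all rotations about some axis. In particular, $\Omega$ is a geodesic disc or an annulus bounded by two parallel circles. If $f(s,0)>0$ for all $s>0$, it is an annulus.*

### Previous results

Agostiniani, Borghini and Mazzieri [1] proved that infinitely many maxima force symmetry in the overdetermined torsion problem on planar rings. Espinar and Marín [4] did the same for $f=2u$ on annuli in $\mathbb S^2$. For general $f$, the best results I know are those of Espinar and Marín in [5], where $f$, $u$ and the $\Gamma_i$ are analytic.

* **Theorem A of [5]**, the main theorem. If a simple closed curve $\gamma$ is an isolated component of the set of maximum points, then $(\Omega,u)$ is antipodally or rotationally symmetric. In the second case $\Omega$ is a disc or an annulus.
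* **Corollary A of [5].** If $f(s,0)>0$ for $s>0$, then infinitely many maxima suffice, and the disc does not occur.
* **Theorem C of [5].** The antipodal alternative can be dropped if $f\equiv1$, or if $f=f(s)$ satisfies $f(s)\ge sf'(s)$ and $f'(s)\ge2$ for $s>0$.

The only proof of Theorem A that I know is the original one. It treats an antipodally symmetric $\gamma$ separately, by the Cauchy–Kovalevskaya theorem. Otherwise it builds a closed surface in $\mathbb R^3$ from a radial graph of $u$, lifts it to a covering space, and applies Alexandrov reflection. Four types of first contact are then examined with the strong maximum principle, Hopf's lemma and Serrin's corner lemma [8]. Theorem C needs in addition a comparison theory with model solutions, which fills Section 4 and the appendix of [5].

### What is new

The Theorem contains all three statements above. It also shows that the antipodally symmetric, non-rotational examples expected in [5, §1.2] do not exist. The separate result of [5] on constant mean curvature surfaces, Theorem B, is not considered here.

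The proof examines no contact points. We reflect $u$ across a moving meridian and consider the set where the reflected function exceeds $u$. The divergence theorem shows that this set cannot appear with small area. So at the critical position $u$ agrees with its reflection on a set of positive area, and hence everywhere. Since no pointwise analysis is needed, we can put a pole *on* $\gamma$, and then the antipodal case needs no separate treatment.

Unrolling the longitude is taken from [5], where the idea is traced to work on constant mean curvature surfaces. Comparison on sets of small measure was brought into the moving plane method by Berestycki and Nirenberg [3]; integral versions appear in [10, 2]. Sirakov [9] applied moving planes to several holes with different constants $a_i$. The new ingredients are the position of the poles and the vector field of Lemma 2. This field acts like a calibration and lets the integral argument pass across the overdetermined boundary.

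### Standard facts used

Besides the divergence theorem and the Sobolev embedding $H^1(\Omega)\subset L^4(\Omega)$, we use the following.

**(F1)** Let $w\in C^2(\overline\Omega)$ satisfy $w\ge0$, $w\not\equiv0$ and $\Delta w\le L(w+|\nabla w|)$. Then $w>0$ in $\Omega$, and $\nabla w\neq0$ at each boundary zero of $w$ [6, §3.2]. We use this only to find the signs of two values of $f$.

**(F2)** Let a continuous function or vector field vanish outside an open set $A$ and be locally Lipschitz, with bounded derivative, in $A$. Then it is Lipschitz, and its derivative vanishes almost everywhere outside $A$.

**(F3)** A real analytic function on a connected open set is identically zero if it vanishes on a set of positive area [7].

## 2. Two preparations

Write $M=\max u$, and extend $u$ by zero to the holes. The first lemma is standard; compare [4, Lemma 3.1].

**Lemma 1.** *We have $f(M,0)>0$, and $u=M$ on some regular analytic simple closed curve $\gamma\subset\Omega$.*

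*Proof.* At a maximum point, $f(M,0)=-\Delta u\ge0$. Equality would contradict (F1) for $w=M-u$.

So near any maximum point there are analytic coordinates in which $\partial_1^2u\ne0$, and all nearby maximum points lie on the regular analytic arc $\{\partial_1u=0\}$. If the maximum point is not isolated, then $u\equiv M$ on this arc by analyticity. Thus the non-isolated maximum points form a nonempty compact analytic $1$-manifold. Let $\gamma$ be one of its components. ∎

**Lemma 2.** *In proving the Theorem, we may assume that there are $\varepsilon>0$ and a Lipschitz vector field $Y$ on $\mathbb S^2$ such that $Y=\nabla u$ in $\Omega$ and*

$$
|\nabla u(q)|\ge|Y(p)|,\qquad \Delta u(q)>\operatorname{div}Y(p) \tag{2}
$$

*whenever $p\in\operatorname{int}H_i$, $q\in\Omega$ and $\operatorname{dist}(q,H_i)<\varepsilon$.*

*Proof.* Let $\nu$ be the unit normal of $\Gamma_i$ pointing into $\Omega$. Extend it to a smooth field of length at most $1$ on $H_i$, and put $Y=a_i\nu$ there.

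For $K>0$ let $\hat u=u+Ku^2$. Then

$$
\nabla\hat u=(1+2Ku)\nabla u,\qquad
\nabla^2\hat u=(1+2Ku)\nabla^2u+2K\,du\otimes du .
$$

Since $u$ and $|\nabla u|$ are smooth functions of $(\hat u,|\nabla\hat u|)$, the function $\hat u$ solves (1) with another locally Lipschitz $f$ and the same $a_i$. It has the same maximum points and symmetries as $u$. On $\Gamma_i$,

$$
\nabla\hat u=Y,\qquad
\Delta\hat u=\Delta u+2Ka_i^2,\qquad
\nabla^2\hat u(\nu,\nu)=\nabla^2u(\nu,\nu)+2Ka_i^2 .
$$

If $a_i>0$, then for large $K$ we have $\Delta\hat u>\max_{H_i}\operatorname{div}Y$ and $\nabla^2\hat u(\nu,\nu)>0$ on $\Gamma_i$. By the second inequality, the slope of $\hat u$ along each normal geodesic increases from its initial value $a_i$. Hence $\hat u$ satisfies (2) near $\Gamma_i$.

If $a_i=0$, then $f(0,0)<0$, since otherwise (F1) would apply to $w=u$ and give $a_i>0$. So $\Delta\hat u=-f(0,0)>0$ on $\Gamma_i$, while $Y=0$ on $H_i$. Again $\hat u$ satisfies (2) near $\Gamma_i$.

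Fix a large $K$, rename $\hat u$ as $u$, and put $Y=\nabla u$ in $\Omega$. The field $Y$ is continuous and piecewise $C^1$, hence Lipschitz. ∎

From now on $f$ and $M$ refer to the new $u$, to which Lemma 1 also applies. We take $\varepsilon<\operatorname{dist}(\gamma,\partial\Omega)$.

## 3. Proof of the Theorem

### Step 1. The reflections

Fix any $x\in\gamma$. Of the two open discs bounded by $\gamma$, let $D$ be one that does not contain $-x$. Let $t$ and $\theta$ be colatitude and longitude with respect to the poles $\pm x$.

Since $D$ is simply connected and contains neither pole, $\theta$ has a continuous real branch on $D$. This branch is bounded. Indeed, every point of the compact set $\overline D$ has a neighbourhood whose intersection with $D$ is connected and misses some meridian. (At a pole, take the meridian that leaves $D$ at a right angle.) On such an intersection $\theta$ varies by at most $2\pi$.

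We use $(t,\theta)$ to regard $D$ also as an open subset of the strip

$$
\Sigma=(0,\pi)\times\mathbb R,\qquad\text{with the metric }dt^2+\sin^2t\,d\theta^2 .
$$

Define $U=u$ on $D$ and $U=M$ on $\Sigma\setminus D$. The boundary of $D$ in $\Sigma$ lies over $\gamma$, where $u=M$ and $\nabla u=0$. Therefore $U$ is continuous, and its zero set is the union of the holes contained in $D$. On $\{U>0\}$ it is locally $C^{1,1}$, with bounded gradient and Hessian. Since $f(M,0)>0$,

$$
\Delta U+f(U,|\nabla U|)\ge0\qquad\text{a.e. in }\{U>0\}. \tag{3}
$$

For $\mu\in\mathbb R$, the reflection $p=(t,\theta)\mapsto p^\mu=(t,2\mu-\theta)$ is an isometry of $\Sigma$. Put

$$
A_\mu=\{p\in\Sigma:\ \theta(p)>\mu,\ \ U(p^\mu)>U(p)\}.
$$

This set is open, and it lies in $D$ because $U<M$ on it. It is empty for $\mu>\sup_D\theta$. For $\mu<\inf_D\theta$ it equals $D\cap\{u<M\}$, which is nonempty. Hence

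$$
\lambda=\sup\{\mu:\ A_\mu\ne\emptyset\}
$$

is finite, and by continuity

$$
U(p^\mu)\le U(p)\qquad\text{whenever }\lambda\le\mu\le\theta(p). \tag{4}
$$

In particular $A_\lambda=\emptyset$.

### Step 2. The set $A_\mu$ cannot be small

**Claim.** *There is $\delta>0$ such that, if $\lambda-\varepsilon/2<\mu<\lambda$ and $A_\mu\neq\emptyset$, then $A_\mu\cap\Omega$ has area at least $\delta$.*

Regard $A=A_\mu$ as a subset of the sphere. On $A$ put

$$
v(p)=U(p^\mu),\qquad w=v-u,\qquad Z=w\,(\nabla v-Y),
$$

and extend $w$ and $Z$ by zero to $\mathbb S^2$. Since $v>0$ on $A$, both $w$ and $Z$ are locally Lipschitz there, with bounded derivatives.

The function $w$ tends to zero at every point of $\partial A$. At points of $D$ this follows from the definition of $A$, because $v=u$ where $\theta=\mu$. At points of $\gamma$, including the poles, it follows from $0\le w\le M-u$. By (F2), $w$ and $Z$ are Lipschitz on $\mathbb S^2$, and

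$$
\int_A\operatorname{div}Z=0,\qquad\text{where}\quad
\operatorname{div}Z=\langle\nabla w,\nabla v-Y\rangle+w\,(\Delta v-\operatorname{div}Y). \tag{5}
$$

*In $A\cap\Omega$* we have $Y=\nabla u$. Let $L$ be a Lipschitz constant of $f$ on $[0,M]\times[0,\max|\nabla u|]$, and let $C=L+L^2/2$. By (1) and (3), almost everywhere,

$$
\operatorname{div}Z=|\nabla w|^2+w\Delta w
\ \ge\ |\nabla w|^2-Lw\,(w+|\nabla w|)
\ \ge\ \tfrac12|\nabla w|^2-Cw^2 . \tag{6}
$$

*In the holes*, let $p\in A\cap\operatorname{int}H_i$ and put $m=\min\{\lambda,\theta(p)\}$. As $s$ decreases from $\theta(p)$ to $m$, the point $p^s$ starts at $p$ and, by (4), stays in $\{U=0\}$. So it stays in the same hole $H_i$. The remaining arc, from $p^m$ to $p^\mu$, has length at most $2(\lambda-\mu)<\varepsilon$, so it does not leave $D$. Since $U(p^\mu)>0$, the point $q=p^\mu$ lies in $\Omega$, within distance $\varepsilon$ of $H_i$. As $w=v$ near $p$, (2) gives

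$$
\operatorname{div}Z\ \ge\ |\nabla v|\,\bigl(|\nabla v|-|Y|\bigr)+v\,(\Delta v-\operatorname{div}Y)\ >\ 0\qquad\text{at }p. \tag{7}
$$

By (5) and (7), the set $A$ must meet $\Omega$, so $\int_\Omega w^2>0$. By (5), (6) and (7),

$$
\int_\Omega|\nabla w|^2\le2C\int_\Omega w^2 .
$$

The Cauchy–Schwarz inequality and the Sobolev inequality $\|w\|_{L^4(\Omega)}^2\le S\|w\|_{H^1(\Omega)}^2$ now give

$$
\int_\Omega w^2\ \le\ |A\cap\Omega|^{1/2}\,\|w\|_{L^4(\Omega)}^2\ \le\ |A\cap\Omega|^{1/2}\,S\,(1+2C)\int_\Omega w^2 .
$$

This proves the Claim with $\delta=S^{-2}(1+2C)^{-2}$.

### Step 3. The critical reflection is a symmetry

Choose $\mu_n\uparrow\lambda$ with $A_{\mu_n}\ne\emptyset$. By the Claim, the set

$$
E=\bigcap_{N}\bigcup_{n\ge N}\,(A_{\mu_n}\cap\Omega)
$$

has area at least $\delta$. For $p\in E$ we have $0<U(p)<M$ and, passing to the limit, $\theta(p)\ge\lambda$ and $U(p^\lambda)\ge U(p)$. By (4), $U(p^\lambda)=U(p)$. This value lies strictly between $0$ and $M$, so $p^\lambda\in D\cap\Omega$.

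The map $p\mapsto p^\lambda$ covers the reflection $\sigma$ of $\mathbb S^2$ in a great circle through $x$. We have shown that

$$
\sigma(E)\subset D\cap\Omega\qquad\text{and}\qquad u\circ\sigma=u\ \text{ on }E .
$$

By (F3), $u\circ\sigma=u$ on some component $G$ of $\Omega\cap\sigma(\Omega)$. If $p\in\overline G\cap\Omega$, then $u(\sigma p)=u(p)>0$. So $p\in\Omega\cap\sigma(\Omega)$, and hence $p\in G$. Thus $G$ is open and closed in the connected set $\Omega$, and $G=\Omega$. Therefore $\sigma$ preserves $\Omega$ and $u$.

### Step 4. Conclusion

The great circle fixed by $\sigma$ is not $\gamma$, because $E$ and $\sigma(E)$ lie on the same side of $\gamma$. By analyticity it meets $\gamma$ in finitely many points. We have found such a circle through every $x\in\gamma$, so there are infinitely many of them.

The symmetry group of $(\Omega,u)$ is therefore an infinite closed subgroup of $O(3)$. It has positive dimension, so it contains all rotations about some axis. The connected invariant domain $\Omega$ is then a geodesic disc or an annulus bounded by parallel circles.

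Finally, return to the original $u$ and $f$, and suppose that $f(s,0)>0$ for all $s>0$. If there were only one hole, one of the discs bounded by $\gamma$ would lie in $\Omega$. In that disc $u$ would have an interior minimum, where $0\le\Delta u=-f(u,0)<0$. So $\Omega$ is an annulus. ∎

## 4. A non-Lipschitz example

Although [5] assumes that $f$ is Lipschitz, it lists $f(s)=cs+s^\beta$, with $c\ge2$ and $0<\beta<1$, among the examples for Theorem C. Our proof covers this case with one change.

Here $f(M)>0$, and every $a_i$ is positive by (F1), since $u$ is superharmonic. So Lemmas 1 and 2 need no Lipschitz bound. Also, $u$ is comparable to the distance to $\partial\Omega$, so $u^{\beta-1}\in L^r(\Omega)$ for some $r>1$.

Since $v>u$ on $A$, inequality (6) holds with $Cu^{\beta-1}w^2$ in place of $Cw^2$, also after the substitution in Lemma 2. Hölder's inequality and the embedding $H^1(\Omega)\subset L^{2r/(r-1)}(\Omega)$ then give

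$$
\|w\|_{H^1(\Omega)}^2\ \le\ C'\int_\Omega u^{\beta-1}w^2\ \le\ C''\,\|u^{\beta-1}\|_{L^r(A\cap\Omega)}\,\|w\|_{H^1(\Omega)}^2 .
$$

By absolute continuity of the integral, the area of $A\cap\Omega$ is again bounded below. The rest of the proof is unchanged.

## References

1. V. Agostiniani, S. Borghini, L. Mazzieri, *On the Serrin problem for ring-shaped domains*, arXiv:2109.11255.
2. L. Almeida, L. Damascelli, Y. Ge, *A few symmetry results for nonlinear elliptic PDE on noncompact manifolds*, Ann. Inst. H. Poincaré Anal. Non Linéaire 19 (2002), 313–342.
3. H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.
4. J. M. Espinar, D. A. Marín, *An overdetermined eigenvalue problem and the Critical Catenoid conjecture*, arXiv:2310.06705.
5. J. M. Espinar, D. A. Marín, *Extremal domains in $\mathbb S^2$: Geometric and Analytic methods*, arXiv:2410.23777.
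6. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
7. B. S. Mityagin, *The zero set of a real analytic function*, Math. Notes 107 (2020), 529–530.
8. J. Serrin, *A symmetry problem in potential theory*, Arch. Rational Mech. Anal. 43 (1971), 304–318.
9. B. Sirakov, *Symmetry for exterior elliptic problems and two conjectures in potential theory*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 135–156.
10. S. Terracini, *Symmetry properties of positive solutions to some elliptic equations with nonlinear boundary conditions*, Differential Integral Equations 8 (1995), 1911–1922.
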